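\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sharpP}{\#$\mathbb{P}$-Complete}

\begin{document}

\title{Counting single-qubit Clifford equivalent graph states on the square lattice is as hard as \#3SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-dimensional cluster states with vacancies are the graph states of induced subgraphs of the square lattice.
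An amplitude of such a state on $n$ qubits, in any product basis, can be computed in time $2^{\cO(\sqrt n)}$.
We ask whether the lattice structure also helps when counting the graph states that are single-qubit Clifford equivalent to a given one, a problem known to be \sharpP\ on general graphs.
We give a polynomial-time Turing reduction from \#3SAT with $m$ clauses to this problem on cluster states with only $\cO(m\log^3m)$ qubits.
The graphs have maximum degree three and arbitrarily large girth.
The problem is therefore \sharpP\ on the square lattice and, under the Satisfiability Hypothesis, cannot be solved there in time $2^{\cO(n^{1-\varepsilon})}$ for any $\varepsilon>0$.
The power of $n$ in this bound is optimal, and the same results hold for local unitary equivalence.
The main tool is a planar construction which checks $K^2$ bits using $\cO(K)$ wires.
\end{abstract}

\maketitle

\section{Introduction}
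Graph states on the square lattice are the standard resource for measurement-based quantum computing~\cite{RB}.
Measuring some qubits of a two-dimensional cluster state in the $Z$ basis leaves, up to Pauli corrections, the graph state of an induced subgraph of the lattice.
We call this a cluster state with vacancies.
Many different graphs describe the same entanglement as such a state, since single-qubit Clifford operations can take one graph state to another.
The number $l(G)$ of graph states obtainable in this way from $\ket{G}$ is the size of the orbit of $G$ under local complementations.

Dahlberg, Helsen and Wehner proved that computing $l(G)$ is \sharpP~\cite{DHW}.
Their hard instances are circle graphs, so their theorem does not cover lattice states.
It also does not say how far beyond polynomial the running time must be.
On a lattice one expects a large saving over exhaustive search, because an $L\times L$ patch can be cut in half along $L$ edges.
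For example, tensor network contraction gives an amplitude in any product basis in time $2^{\cO(L)}$~\cite{MS}.
Many other hard problems on planar graphs with $n$ vertices are similarly solvable in time $2^{\cO(\sqrt n)}$~\cite{LT}.

We show that orbit counting behaves differently.
A formula with $m$ clauses can be encoded in patches whose \emph{area} is $m$ up to logarithmic factors, and the number of its satisfying assignments can be recovered from their orbit sizes.
It follows that computing $l(G)$ is \sharpP\ for cluster states with vacancies.
It also follows that an algorithm with running time $2^{\cO(L^{2-\varepsilon})}$, or $2^{\cO(n^{1-\varepsilon})}$, would solve \#3SAT in time $2^{\cO(m^{1-\varepsilon'})}$ for some $\varepsilon'>0$.
For comparison, $l(G)$ can be computed for every graph in time $3^n\,\mathrm{poly}(n)$.

\section*{Related work}
Bouchet expressed $l(G)$ through the number of Eulerian vectors of an isotropic system~\cite{Bouchet93}.
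The proof in~\cite{DHW} combines this formula with the hardness of counting Eulerian tours, which Ge and \v{S}tefankovi\v{c} established even for planar $4$-regular graphs~\cite{GS}.
The graph state in that reduction belongs to the alternance graph of a tour, which need not be planar or of bounded degree.
Hahn et al.\ extended the hardness on circle graphs to local unitary equivalence~\cite{Hahn}, and Zhang showed that this variant is in \#$\mathbb{P}$ for all graphs~\cite{Zhang}.
To our knowledge, neither hardness on planar graphs nor a reduction of nearly linear size was known for either variant.
All these results concern exact counting.
Eulerian tours can be counted approximately in polynomial time~\cite{CL}.

The number of Eulerian vectors is an evaluation of an interlace polynomial~\cite{AH}.
Bl\"aser and Hoffmann showed how to evaluate the multivariate interlace polynomial with $2^{3w^2+\cO(w)}n$ arithmetic operations on graphs of tree-width $w$~\cite{BH11}.
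Since the exponent is quadratic, this gives only $2^{\cO(n)}$ on planar graphs.
The idea that a cut of rank $w$ can carry $w^2$ bits was used by Bergougnoux, Korhonen and Nederlof to prove lower bounds for problems such as independent set, parameterized by rank-width~\cite{BKN}.
Here we obtain this effect inside the square lattice.

We use several known techniques.
The test in Section~\ref{sec:circuits} is a circuit version of the quadratic relation in the Iwahori--Hecke algebra~\cite{Iwahori} and of the factorization of opposition operators into its generators, see for example~\cite{Brouwer}.
We move bits with a Bene\v{s} network~\cite{Benes}, and we obtain negative weights by polynomial interpolation~\cite{Valiant}.
Attaching small graphs to vertices in order to interpolate interlace polynomials appears in~\cite{BH08}, and the use of gadgets of polylogarithmic size for interpolation appears in~\cite{Dell}.

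\subsection*{Overview}
Section~\ref{sec:states} defines the states we consider.
Section~\ref{sec:eulerian} develops rules for counting Eulerian vectors and uses them to find a gadget that can stand in for any two-terminal interaction.
Section~\ref{sec:circuits} introduces a circuit model and the test of $K^2$ bits.
Section~\ref{sec:complexity} recalls the complexity notions we need.
Section~\ref{sec:main} states and proves the main result.

\subsection*{Notation}
Graphs are simple and have labelled vertices, and $N_G(v)$ is the neighborhood of $v$.
A \emph{leaf} is a vertex of degree one.
The length of a path is its number of edges, and the girth of a graph is the length of its shortest cycle.
The square lattice has vertex set $\mathbb{Z}^2$, with points at distance one adjacent.
For a matrix $A$, we write $A[U]$ for the principal submatrix indexed by $U$.

\section{Graph states}\label{sec:states}
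The graph state $\ket{G}$ has one qubit for each vertex of $G$.
It is the common $+1$ eigenstate of the operators
\begin{equation}\label{eq:generators}
  X_v\prod_{u\in N_G(v)}Z_u,\qquad v\in V(G).
\end{equation}
A local complementation at $v$ toggles all edges between neighbors of $v$.
Two graphs are \emph{locally equivalent} if a sequence of such operations takes one to the other.
This happens exactly when their states are single-qubit Clifford equivalent~\cite{VdN}.
Thus $l(G)$ is also the number of graphs locally equivalent to $G$.

\begin{definition}[lattice graphs]
For $g\geq5$, let $\cL_g$ be the class of finite connected induced subgraphs of the square lattice with maximum degree at most three and girth at least $g$.
\end{definition}

These graphs are planar and bipartite.
For their states, general single-qubit unitaries reach no more graph states than Clifford operations do.

\begin{theorem}[Zeng et al.~\cite{Zeng}]\label{thm:zeng}
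If $G$ has no cycle of length three or four, then every stabilizer state that is local unitary equivalent to $\ket{G}$ is single-qubit Clifford equivalent to $\ket{G}$.
\end{theorem}

\begin{corollary}\label{cor:LU}
For $G\in\cL_g$, the number of graph states that are local unitary equivalent to $\ket{G}$ equals $l(G)$.
\end{corollary}

\section{Eulerian vectors}\label{sec:eulerian}
In this section we replace $l(G)$ by a count of nonsingular binary matrices, and then study how small subgraphs contribute to this count.

\subsection{Number of locally equivalent graphs}
A string $P\in\{X,Y,Z\}^{V(G)}$ is an \emph{Eulerian vector} of $G$ if no restriction of $P$ to a nonempty set of qubits stabilizes $\ket{G}$ up to sign.
Let $e(G)$ be the number of Eulerian vectors and let $A$ be the adjacency matrix of $G$ over $\F$.
A product of the generators~\eqref{eq:generators} has $X$-part $x$ and $Z$-part $Ax$.
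It is a restriction of $P$ exactly when $x_v=0$ for $P_v=Z$, $(Ax)_v=0$ for $P_v=X$, and $(Ax)_v=x_v$ for $P_v=Y$.
This gives the known formula
\begin{equation}\label{eq:e}
  e(G)=\#\{(U,D): A[U]+D\text{ is nonsingular over }\F\},
\end{equation}
where $U\subseteq V(G)$ and $D$ is a diagonal matrix indexed by $U$.
The empty matrix counts as nonsingular.

Bouchet~\cite{Bouchet93} proved that $l(G)=e(G)/k(G)$ for a connected graph $G$, where the index $k(G)$ is computable in polynomial time~\cite{DHW}.
If $G$ has a vertex of even degree, his formula for the index is $k(G)=|\nu(G)^\perp|$.
Here $\nu(G)\subseteq\F^{V(G)}$ is spanned by the indicator vectors of $N_G(u)\cap N_G(v)$ for distinct nonadjacent $u,v$, and by the sums of the corresponding vectors over the edges $uv$ of each cycle.

\begin{lemma}\label{lem:index}
If $G\in\cL_g$ has a vertex of degree two and has $j$ leaves, then $e(G)=2^j\,l(G)$.
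\end{lemma}
\begin{proof}
Since the girth is at least five, adjacent vertices have no common neighbor and nonadjacent vertices have at most one.
Hence $\nu(G)$ is spanned by the unit vectors of the vertices of degree at least two, and $k(G)=2^j$.
\end{proof}

\subsection{Edges and equations}
We now extend the count~\eqref{eq:e} from graphs to formal combinations of edges and linear equations.

\begin{definition}[expressions]
Let $V$ be a finite set of binary variables.
An \emph{expression} is a polynomial with complex coefficients in two kinds of commuting symbols: an edge $\sC_{ab}=\sC_{ba}$ for distinct $a,b\in V$, and an equation $[h]$ for each linear form $h$ on $\F^V$.
Given a monomial, let $A_{ab}$ be the exponent of $\sC_{ab}$ modulo two, with $A_{aa}=0$.
Let $H$ have one row $h$ for each factor $[h]$, counted with multiplicity.
The \emph{value} of the monomial is the probability, over a uniformly random diagonal binary matrix $D$, that
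\begin{equation}\label{eq:block}
  \begin{pmatrix}A+D&H^T\\H&0\end{pmatrix}
\end{equation}
is nonsingular over $\F$.
The value $\langle\Phi\rangle_V$ of an expression $\Phi$ is defined by linearity.
\end{definition}

A kernel vector $(x,y)$ of~\eqref{eq:block} satisfies $Hx=0$ and $(A+D)x=H^Ty$.
The image of $H^T$ is the orthogonal complement of $\ker H$, so we have the following criterion.
\begin{itemize}
\item[($*$)] The matrix~\eqref{eq:block} is nonsingular if and only if the rows of $H$ are independent and the bilinear form $A+D$ is nondegenerate on $\ker H$.
\end{itemize}
In particular, the equation $[v]$ deletes the vertex $v$.
Expanding the product below and comparing with~\eqref{eq:e} gives
\begin{equation}\label{eq:ebracket}
  e(G)=\Big\langle\prod_{ab\in E(G)}\sC_{ab}\prod_{v\in V(G)}(2+[v])\Big\rangle_{V(G)}.
\end{equation}
More generally, we say that $v$ has \emph{weight} $t$ if its factor is $2+t[v]$.
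The vertices of an ordinary graph have weight one.

We write $\Psi\equiv\Psi'$ if $\langle\Phi\Psi\rangle_V=\langle\Phi\Psi'\rangle_V$ for every set $V$ containing their variables and every expression $\Phi$ on $V$.
Similarly, $\int_u\Psi\equiv\Psi'$ means that $\langle\Phi\Psi\rangle_{V\cup\{u\}}=\langle\Phi\Psi'\rangle_V$ for all such $V$ and $\Phi$ with $u\notin V$.
In this case we say that $u$ has been \emph{eliminated}.

\begin{lemma}\label{lem:rules}
For linear forms $h,h'$ and distinct variables $a,b$ we have
\begin{equation}\label{eq:R1}
\begin{gathered}
  \sC_{ab}^2\equiv1,\qquad [h]^2\equiv0,\qquad [h][h+h']\equiv[h][h'],\\
  [a]\,\sC_{ab}\equiv[a],\qquad [a+b]\,\sC_{ab}\equiv[a+b].
\end{gathered}
\end{equation}
With the convention $\sC_{aa}=\sC_{0a}=1$, every expression $\Psi$ satisfies
\begin{equation}\label{eq:R2}
  \int_u[u+a]\Psi\equiv\Psi|_{u=a},\qquad \int_u[u]\Psi\equiv\Psi|_{u=0}.
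\end{equation}
Finally, for a set $B$ of variables not containing $u$,
\begin{equation}\label{eq:R3}
  \int_u\prod_{a\in B}\sC_{ua}\equiv\frac12\Big(\Big[\sum_{a\in B}a\Big]+\prod_{\{a,b\}\subseteq B}\sC_{ab}\Big).
\end{equation}
\end{lemma}
\begin{proof}
The identities~\eqref{eq:R1} follow from ($*$).
For the last two, note that the bilinear form $x_ax_b'+x_bx_a'$ of an edge vanishes on each of the hyperplanes $x_a=0$ and $x_a=x_b$.

For~\eqref{eq:R2}, restrict all forms in ($*$) to the hyperplane $x_u=x_a$ or $x_u=0$.
In the first case the diagonal entry at $a$ becomes $D_{aa}+D_{uu}$, which is again uniform.

For~\eqref{eq:R3}, let $h=\sum_{a\in B}a$.
If $D_{uu}=0$, the row and column of $u$ in~\eqref{eq:block} are exactly those of an equation $[h]$.
If $D_{uu}=1$, taking the Schur complement of this entry adds $h^Th$ to the rest of $A+D$.
This toggles all edges inside $B$, and its effect on the diagonal preserves the distribution of $D$.
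\end{proof}

Pendant trees of logarithmic size already give many different weights.

\begin{lemma}\label{lem:trees}
For $\epsilon=(\epsilon_2,\dots,\epsilon_{j+1})\in\{0,1\}^j$, let $T_\epsilon$ be the path $v_0v_1\dots v_{j+2}$ with an extra leaf at each $v_i$ for which $\epsilon_i=1$.
Give all its vertices weight one.
Eliminating all vertices except $v_0$ gives $c_\epsilon(2+t_\epsilon[v_0])$, where $c_\epsilon$ and $t_\epsilon$ are positive rationals computable in time $\mathrm{poly}(j)$.
The $2^j$ numbers $t_\epsilon$ are distinct.
\end{lemma}
\begin{proof}
Let $u$ be a leaf of weight $t$ whose neighbor $v$ has weight $t'$.
Lemma~\ref{lem:rules} gives $\int_u\sC_{uv}(2+t[u])\equiv1+t+[v]$.
So eliminating $u$ produces the scalar $1+t$ and changes the weight of $v$ to $t'+2/(1+t)$.
Set $\epsilon_0=\epsilon_1=0$.
The successive weights along the path are $t_{j+2}=1$ and
\begin{equation}
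  t_i=1+\epsilon_i+\frac{2}{1+t_{i+1}}\in(1+\epsilon_i,\,2+\epsilon_i].
\end{equation}
These are fractions with $\cO(j)$ bits.
Moreover, $t_i$ determines $\epsilon_i$ and then $t_{i+1}$, so $t_\epsilon=t_0$ determines $\epsilon$.
\end{proof}

\subsection{Two-terminal expressions}
Fix two variables $a,b$, called the terminals, and put $\sE=[a+b]$ and $\sC=\sC_{ab}$.
By~\eqref{eq:R2}, $\sE$ identifies the terminals.
Let $\cA$ be the six-dimensional complex vector space of expressions
\begin{equation}
  W=\alpha\,\sE+\beta\,\sC+\gamma+\xi[a]+\eta[b]+\zeta[a][b].
\end{equation}
We abbreviate $\theta=\beta+\gamma$.
By~\eqref{eq:R1}, the product $WW'$ of two such expressions is equivalent to the element of $\cA$ with coefficients
\begin{equation}\label{eq:parallel}
\begin{gathered}
  \alpha''=\alpha\theta'+\theta\alpha',\qquad \beta''=\beta\gamma'+\gamma\beta',\qquad \gamma''=\gamma\gamma'+\beta\beta',\\
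  \xi''=\xi\theta'+\theta\xi',\qquad \eta''=\eta\theta'+\theta\eta',\\
  \zeta''=\zeta\theta'+\theta\zeta'+\alpha(\xi'+\eta')+\alpha'(\xi+\eta)+\xi\eta'+\eta\xi'.
\end{gathered}
\end{equation}
This describes two gadgets placed in parallel.
Note that $\theta''=\theta\theta'$.

Paths are described by two linear maps on $\cA$.
The map $\omega_t$ multiplies by $2+t[b]$.
The map $\sigma$ appends an edge, so that $\int_uW(a,u)\sC_{ub}\equiv\sigma W$.
By Lemma~\ref{lem:rules} we may take
\begin{equation}\label{eq:sigma}
\begin{aligned}
  \sigma\sE&=\sC, & \sigma[b]&=1, & \sigma([a][b])&=[a],\\
  \sigma\sC&=\tfrac12(\sE+\sC),\quad & \sigma1&=\tfrac12(1+[b]),\quad & \sigma[a]&=\tfrac12([a]+[a][b]).
\end{aligned}
\end{equation}
These maps are simplest in the linear coordinates $(\alpha,\beta,\Pi)$ on $\cA$, where
\begin{equation}
  \Pi=\begin{pmatrix}\alpha+\theta/2+\xi&\theta\\(\beta+\eta)/2+\zeta&\alpha+\eta\end{pmatrix}.
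\end{equation}
Substituting~\eqref{eq:parallel} and~\eqref{eq:sigma} gives
\begin{equation}\label{eq:action}
\begin{aligned}
  \sigma&:(\alpha,\beta,\Pi)\mapsto(\beta/2,\ \alpha+\beta/2,\ S\,\Pi),\qquad & S&=\begin{pmatrix}1/2&1\\1/2&0\end{pmatrix},\\
  \omega_t&:(\alpha,\beta,\Pi)\mapsto(2\alpha,\ 2\beta,\ \Omega_t\Pi), & \Omega_t&=\begin{pmatrix}2&0\\t&2\end{pmatrix}.
\end{aligned}
\end{equation}
In particular, both maps are invertible.
They multiply the quadratic form
\begin{equation}\label{eq:Delta}
  \Delta=\det\Pi-(\alpha+\beta)(\alpha-\beta/2)
\end{equation}
by $-1/2$ and by $4$, respectively.
Expanding the determinant shows that
\begin{equation}\label{eq:Gamma}
  \Delta=\Gamma+\tfrac12\gamma(\alpha-\beta),\qquad\text{where }\Gamma=\xi\eta+\alpha(\xi+\eta)-\theta\zeta.
\end{equation}
When~\eqref{eq:parallel} is substituted in $\Gamma$, the mixed terms cancel and we obtain
\begin{equation}\label{eq:Gammaproduct}
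  \Gamma(WW')=\theta'^2\,\Gamma(W)+\theta^2\,\Gamma(W').
\end{equation}

\subsection{A universal gadget}
Since $\Delta(\sE)=0$, every weighted path has $\Delta=0$.
We now show that a single cycle is enough to remove this restriction and all others.

\begin{definition}[the gadget]\label{def:gadget}
For an integer $\lambda\geq6$, the gadget consists of a path of length $3\lambda$ from $a$ to $a'$, two parallel paths of length $\lambda+2$ from $a'$ to $b'$, and a path of length $6\lambda$ from $b'$ to $b$.
Five vertices are \emph{marked}.
The vertices at distance three from $a'$ on the two parallel paths have weights $t_1,t_2$.
The vertices at distances $\lambda,2\lambda,3\lambda$ from $b'$ on the last path have weights $t_3,t_4,t_5$.
The terminals $a,b$ carry no vertex factor, and all remaining vertices have weight one.
We denote by $W_\lambda(t_1,\dots,t_5)\in\cA$ the result of eliminating all vertices except the terminals.
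\end{definition}

The coordinates of $W_\lambda$ are polynomials with rational coefficients, of degree at most one in each $t_i$.
They can be computed from~\eqref{eq:parallel} and~\eqref{eq:sigma} in time $\mathrm{poly}(\lambda)$.

\begin{lemma}\label{lem:dense}
For every $\lambda\geq6$, the set $\{c\,W_\lambda(\mathbf t):c\in\mathbb{C},\ \mathbf t\in\mathbb{C}^5\}$ is dense in $\cA$.
\end{lemma}
\begin{proof}
Put $M_j=S(\Omega_1S)^{j-1}$ for $j\geq1$.
These matrices are invertible and nonnegative, and their first rows are positive.
Hence
\begin{equation}\label{eq:slope}
  (M_i\Omega_tM_j)_{12}=2(M_iM_j)_{12}+t\,(M_i)_{12}(M_j)_{12}
\end{equation}
takes every complex value as $t$ varies.
We build the gadget in three steps.

\emph{The parallel paths.}
Each of them is obtained from $\sE$, which has coordinates $(1,0,I)$, by applying maps $\sigma$ and $\omega_t$.
By~\eqref{eq:action}, its coefficients $\alpha,\beta$ do not depend on the weights.
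They satisfy $0<\alpha\leq\beta$, because the length is at least two.
Put $\kappa=\alpha/\beta\in(0,1]$.
The entry $\Pi_{12}=\beta+\gamma$ has the form~\eqref{eq:slope}.
After division by $\beta$, the two paths therefore have $(\alpha,\beta,\gamma)=(\kappa,1,\gamma_i)$, where $\gamma_1,\gamma_2\in\mathbb{C}$ can be chosen freely.
Both have $\Delta=0$, and so $\Gamma=\gamma_i(1-\kappa)/2$.

Let $s=\gamma_1+\gamma_2$ and $p=\gamma_1\gamma_2$, which can also be chosen freely.
By~\eqref{eq:parallel} and~\eqref{eq:Gammaproduct}, the product of the two normalized paths has
\begin{equation}
  \alpha=\kappa(2+s),\quad\beta=s,\quad\gamma=1+p,\quad\Gamma=\tfrac12(1-\kappa)(s+4p+ps).
\end{equation}
Equation~\eqref{eq:Gamma} then gives $\Delta=\kappa+(2-\kappa)p$.
Multiplying the product by $c\neq0$ gives
\begin{equation}
  \alpha-\kappa\beta=2c\kappa,\qquad\beta=cs,\qquad\Delta=c^2\big(\kappa+(2-\kappa)p\big).
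\end{equation}
Since $\kappa\neq0,2$, these equations can be solved for $c$, $s$ and $p$ in turn.
By~\eqref{eq:Delta}, we thus obtain every triple $(\alpha,\beta,\det\Pi)$ with $\alpha\neq\kappa\beta$.

\emph{The last path.}
Appending it applies a fixed invertible linear map to $(\alpha,\beta)$.
It multiplies $\Pi$ on the left by $M_{3\lambda}RM_\lambda\Omega_1$, where
\begin{equation}
  R=\Omega_{t_5}R'\,\Omega_{t_3},\qquad R'=M_\lambda\Omega_{t_4}M_\lambda.
\end{equation}
The determinant of $R$ is a nonzero constant, and
\begin{equation}
  R_{12}=4R'_{12},\qquad R_{11}=4R'_{11}+2t_3R'_{12},\qquad R_{22}=4R'_{22}+2t_5R'_{12}.
\end{equation}
By~\eqref{eq:slope}, $R$ ranges over all matrices of this determinant with $R_{12}\neq0$.
These are dense among all matrices of this determinant.
So the closure of the set obtained so far contains every $(\alpha,\beta,\Pi)$ for which $\det\Pi\neq0$ and $(\alpha,\beta)$ avoids one fixed line.
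This closure is therefore $\cA$.

\emph{The first path.}
Adding it applies a fixed product of the maps $\sigma$ and $\omega_1$, with the roles of the terminals exchanged.
This is an invertible linear map, so it preserves density.
\end{proof}

\section{Switched circuits}\label{sec:circuits}
Our reduction passes through a circuit model in which each wire carries a linear form in $K$ variables.
A bundle of $K$ wires then carries a $K\times K$ binary matrix.

\subsection{The model}
\begin{definition}[switched circuit]
A switched circuit has wires arranged on a line, each holding a linear form in $x_1,\dots,x_K$ over $\F$.
Initially, $K$ specified wires hold $x_1,\dots,x_K$ and the others hold zero.
A \emph{gate} acts on two adjacent wires, a target holding $f$ and a control holding $f'$, and replaces $f$ by $rf+sf'$.
The bits $r$ and $s$ are the \emph{switches} of the gate.
Each switch has its own weights $w_0,w_1\in\mathbb{Q}$ for its two settings, written $s\sim(w_0,w_1)$.
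The gates are arranged in layers, with the gates of one layer acting on disjoint pairs of wires.
The depth is the number of layers.

The weight of a setting of all switches is the product of the individual weights.
The \emph{value} of the circuit is the total weight of the settings for which $K$ specified output wires end with linearly independent forms.
\end{definition}

No switch is shared between gates.
We only use the weight pairs
\begin{equation}\label{eq:pairs}
  (1,0),\quad(0,1),\quad(\tfrac12,\tfrac12),\quad(\tfrac12,-\tfrac12),\quad(1,-1),\quad(-\tfrac12,1).
\end{equation}
The first two fix a switch.
They allow us to reset a wire to zero, to add a wire to its neighbor, and to swap neighbors by three additions.
Any permutation of $w$ wires can therefore be carried out in depth $\cO(w)$ by odd--even transposition sort~\cite{Knuth}.

\subsection{Testing whether a matrix is zero}
The output condition asks for a matrix to be nonsingular.
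With negative weights, it can be turned into the condition that all $K^2$ entries of a matrix vanish.

\begin{lemma}\label{lem:test}
There is an explicit sequence of gates on $2K$ wires, of depth $\cO(K)$, with the following property.
Suppose that the wires initially hold $(x_1,\dots,x_K,y_1,\dots,y_K)$, where the $y_i$ are arbitrary linear forms.
The total weight of the settings for which the last $K$ wires end with independent forms is one if $y_1=\dots=y_K=0$, and zero otherwise.
\end{lemma}
\begin{proof}
Consider rational-valued functions $F$ of a list of $2K$ linear forms.
Call $F$ \emph{invariant} if it is unchanged whenever a later entry of the list is added to an earlier one.
Displaying only positions $i$ and $i+1$, define
\begin{equation}\label{eq:T}
  (T_iF)(f,f')=F(f',f)+F(f',f+f').
\end{equation}
If $F$ is invariant, then so is $T_iF$.
Indeed, adding $f'$ to $f$ exchanges the two terms.
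Any other addition of a later entry to an earlier one changes the arguments of $F$ only by additions of the same kind.

Now consider the gate $f\leftarrow f+sf'$ with $s\sim(\frac12,\frac12)$, followed by the gate $f'\leftarrow f'+s'f$ with $s'\sim(-\frac12,1)$.
Let $U_iF$ be the weighted sum of the values of $F$ after these two gates.
Fix the entries outside positions $i,i+1$, and fill these positions with two different members of the list $f,f',f+f'$.
The value of an invariant $F$ depends only on the member in position $i+1$, so we may denote it by $F_f$, $F_{f'}$ or $F_{f+f'}$.
The operator $T_i$ replaces each of these three numbers by the sum of the other two.
On the other hand,
\begin{equation}
  (U_iF)(f,f')=\tfrac12\big(F_f+F_{f+f'}-F_{f'}\big).
\end{equation}
It follows that $U_iT_iF=F$ for every invariant $F$.

Let $F_0$ be the indicator function of the event that the first $K$ forms are independent and the last $K$ forms are zero.
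This function is invariant.
Choose adjacent transpositions $i_1,\dots,i_{K^2}$ that move the first $K$ entries past the last $K$ entries, preserving the order within each half.
They can be arranged in $2K-1$ rounds of disjoint transpositions.
By~\eqref{eq:T}, each crossing adds an arbitrary multiple of the entry from the second half to the entry from the first half.
Writing $\mathbf f,\mathbf f'$ for the two halves, we get
\begin{equation}
  F_1(\mathbf f,\mathbf f'):=(T_{i_1}\cdots T_{i_{K^2}}F_0)(\mathbf f,\mathbf f')=\sum_{B\in\F^{K\times K}}F_0(\mathbf f',\mathbf f+B\mathbf f').
\end{equation}
If the forms in $\mathbf f'$ are independent, they are a basis and exactly one $B$ contributes.
Otherwise none does.
So $F_1$ is the indicator function of the output condition.

Apply the two gates above first at position $i_{K^2}$, then at $i_{K^2-1}$, and so on down to $i_1$.
As a function of the initial list, the total accepted weight is $U_{i_{K^2}}\cdots U_{i_1}F_1=F_0$.
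\end{proof}

\section{Complexity}\label{sec:complexity}
The problem \#3SAT asks for the number $\#\varphi$ of satisfying assignments of a 3-CNF formula $\varphi$.
We assume that every variable occurs in $\varphi$ and that every clause has exactly three literals, with repetitions allowed.
This problem is \sharpP~\cite{Valiant}.
As in~\cite{DHW}, completeness refers to polynomial-time Turing reductions, which may query the target problem several times.

To compare exponential running times, one must also control the size of the queries.
Our main theorem does this and needs no assumption.
To read it as a lower bound, we use the following hypothesis of Stearns and Hunt~\cite{SH}.

\begin{definition}[Satisfiability Hypothesis]
The Satisfiability Hypothesis states that, for every $\varepsilon>0$, no deterministic algorithm decides the satisfiability of CNF formulas of length $s$ in time $2^{\cO(s^{1-\varepsilon})}$.
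\end{definition}

A CNF formula of length $s$ can be converted to an equisatisfiable 3-CNF formula with $\cO(s)$ clauses.
So the hypothesis implies that \#3SAT with $m$ clauses cannot be solved in time $2^{\cO(m^{1-\varepsilon})}$, and this consequence is all we use.
We do not assume the stronger Exponential Time Hypothesis or its counting version, for which refutations have recently been announced (see~\cite{MIT,RingCSP}).

\section{Counting locally equivalent graphs on the square lattice is as hard as \#3SAT}\label{sec:main}
We can now state the main result.

\begin{theorem}[main]\label{thm:main}
Fix $g\geq5$.
There is a deterministic polynomial-time algorithm that, given a 3-CNF formula $\varphi$ with $m\geq2$ clauses, computes $\#\varphi$ using queries for $l(G)$ with $G\in\cL_g$.
Each queried graph has $\cO(m\log^3m)$ vertices and is given as a subset of a lattice square of side $\cO(\sqrt m\log^2m)$.
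\end{theorem}

\begin{corollary}\label{cor:hard}
Fix $g\geq5$.
Given $G\in\cL_g$, counting the graph states that are single-qubit Clifford equivalent to $\ket{G}$ is \sharpP.
Under the Satisfiability Hypothesis, for every $\varepsilon>0$, no deterministic algorithm solves this problem in time $2^{\cO(n^{1-\varepsilon})}$ on $n$ qubits, or in time $2^{\cO(L^{2-\varepsilon})}$ on subsets of an $L\times L$ square.
The same statements hold for local unitary equivalence.
\end{corollary}
\begin{proof}
The problem is in \#$\mathbb{P}$ because local equivalence is decidable in polynomial time~\cite{Bouchet91}.
Hardness follows from Theorem~\ref{thm:main}.
In that theorem both $n$ and $L^2$ are $\cO(m\log^4m)$, so either running time would solve \#3SAT in time $2^{\cO(m^{1-\varepsilon'})}$ for some $\varepsilon'>0$.
The last statement follows from Corollary~\ref{cor:LU}.
\end{proof}

The powers of $n$ and $L$ cannot be increased, since~\eqref{eq:e} gives an algorithm with running time $3^n\,\mathrm{poly}(n)$.
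We also obtain a classification of all minor-closed classes.

\begin{corollary}
Let $\mathcal K$ be a minor-closed class of graphs.
If some planar graph is not in $\mathcal K$, then $l(G)$ is computable in polynomial time on $\mathcal K$.
Otherwise computing $l(G)$ on $\mathcal K$ is \sharpP\ and, under the Satisfiability Hypothesis, is not possible in time $2^{\cO(n^{1-\varepsilon})}$ for any $\varepsilon>0$.
\end{corollary}
\begin{proof}
In the first case $\mathcal K$ has bounded tree-width~\cite{RS}.
For each connected component we can then compute $e$ in polynomial time by~\cite{BH11}, and $k$ by~\cite{DHW}.
The number $l(G)$ is the product of the quotients $e/k$.
In the second case $\cL_5\subseteq\mathcal K$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:main} by four reductions.
All constructions run in deterministic polynomial time.

\subsection{Reducing \# of assignments to \# of matrices}
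We first spread the formula over the cells of a matrix $Y\in\F^{K\times K}$.
A \emph{constraint} concerns a set of cells $I\times J$ and has one of two forms.
A \emph{parity constraint} prescribes the sum of two entries in the same row or column.
A \emph{clause constraint} requires that three entries in the same row are not all zero.
We call $I$ the row set and $J$ the column set of the constraint.
A system of constraints is \emph{sparse} if each pair $(I,J)$ is used at most once, each row lies in at most eight distinct row sets, and each column lies in at most eight distinct column sets.
A row set or column set may be shared by many constraints.

\begin{lemma}\label{lem:array}
From $\varphi$ one can construct a sparse system with $K=\cO(\sqrt m\log m)$, and an integer $j\geq0$, such that the system has exactly $2^j\,\#\varphi$ solutions.
\end{lemma}
\begin{proof}
Let $d\geq2$ be minimal with $4^d\geq4m$.
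An \emph{address} is a pair $(v,w)\in\{0,1\}^d\times\{0,1\}^d$.
We view the addresses as a square array, with rows and columns in lexicographic order.

Give each of the $3m$ literal occurrences an initial and a final address.
For the initial addresses, traverse the array row by row in alternating directions, and place the occurrences of each variable consecutively.
For the final addresses, give each clause its own triple $(v,w'00)$, $(v,w'01)$, $(v,w'10)$, where $w'\in\{0,1\}^{d-2}$.
Extend the map from initial to final addresses to a permutation of $\{0,1\}^{2d}$.

By the routing theorem for Bene\v{s} networks~\cite{Benes}, this permutation can be factored in polynomial time into $4d-1$ stages.
Each stage is a permutation that changes at most one bit position, which depends only on the stage.
Let $p_\tau$ be the number of the first $\tau$ stages whose position belongs to $v$, and put $q_\tau=\tau-p_\tau$.

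Index the rows and columns of $Y$ by $\{0,\dots,4d-1\}\times\{0,1\}^d$, so that $K=4d\,2^d$.
If an occurrence has address $(v,w)$ after $\tau$ stages, its cell at time $\tau$ lies in row $(p_\tau,v)$ and column $(q_\tau,w)$.
All these $12dm$ cells are distinct.
Impose the following constraints.
\begin{enumerate}
\item At time zero, the entries of consecutive occurrences of a variable are equal if the literals have the same sign, and different otherwise.
\item The entries of an occurrence at consecutive times are equal.
\item At the last time, the three entries of each clause are not all zero.
\end{enumerate}
A stage that acts on $v$ leaves the column of a cell unchanged, and a stage that acts on $w$ leaves its row unchanged.
So all constraints have the allowed forms.
Their solutions on the used cells correspond bijectively to the satisfying assignments.
The other $j=K^2-12dm$ entries are free.

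It remains to check sparsity.
At most one stage raises $p_\tau$ from $p$ to $p+1$.
So the second type of constraint pairs a row $(p,v)$ with at most two rows having first index $p+1$, and likewise with at most two having first index $p-1$.
The first type pairs it only with its two lexicographic neighbors.
Including the singleton, this gives at most seven row sets.
The same count applies to a column, which in addition lies in at most one triple.
\end{proof}

\subsection{Reducing \# of matrices to the value of a circuit}
\begin{lemma}\label{lem:circuit}
From a sparse system on $K\times K$ matrices one can construct a switched circuit with $3K$ wires, depth $\cO(K)$ and weights from~\eqref{eq:pairs}, whose value is $2^{-K^2}$ times the number of solutions.
\end{lemma}
\begin{proof}
We use $K$ wires holding $x_1,\dots,x_K$, one for each column, and $K$ wires $y_1,\dots,y_K$, one for each row.
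The remaining $K$ wires are auxiliary.
The row wires and the auxiliary wires start at zero.

For each constraint $c$ we define a subcircuit using one auxiliary wire $z$.
\begin{itemize}
\item For a parity constraint $\sum_{i\in I,j\in J}Y_{ij}=\delta$, add each $x_j$ with $j\in J$ to $z$.
Then replace $z$ by $rz$, where $r\sim(\frac12,\frac12(-1)^\delta)$.
\item For a clause constraint, add $s_jx_j$ to $z$ for each $j\in J$, where $s_j\sim(\frac12,\frac12)$.
Then replace $z$ by $rz$, where $r\sim(1,-1)$.
\end{itemize}
In both cases, finish by adding $z$ to each $y_i$ with $i\in I$ and resetting $z$ to zero.
The effect is $\mathbf y\leftarrow\mathbf y+B_c\mathbf x$ for a matrix $B_c$ that depends on the switches of this subcircuit.

Write $B\cdot Y=\sum_{i,j}B_{ij}Y_{ij}$, and let $\chi_c(Y)$ be the weighted sum of $(-1)^{B_c\cdot Y}$ over these switches.
In the two cases, with $I=\{i\}$ in the second, $\chi_c(Y)$ equals
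\begin{equation}
  \frac{1+(-1)^{\delta+\sum_{i\in I,j\in J}Y_{ij}}}{2}
  \qquad\text{and}\qquad
  1-\prod_{j\in J}\frac{1+(-1)^{Y_{ij}}}{2}.
\end{equation}
Thus $\chi_c$ is the indicator function of the constraint $c$.

Run every subcircuit once, in any order, and then apply Lemma~\ref{lem:test} to $(\mathbf x,\mathbf y)$.
The value is the total weight of the settings of the subcircuits with $\sum_cB_c=0$.
The indicator function of $B=0$ is $2^{-K^2}\sum_Y(-1)^{B\cdot Y}$, and different subcircuits have different switches.
Hence the value is
\begin{equation}
  2^{-K^2}\sum_Y\prod_c\chi_c(Y),
\end{equation}
as required.

We now arrange the subcircuits in depth $\cO(K)$.
By sparsity, each row set meets a bounded number of others.
So the row sets can be greedily colored with a bounded number of colors, such that sets of the same color are disjoint.
Color the column sets in the same way, and treat the pairs of colors one after another.

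For a given pair, each row set $I$ of the first color defines a group consisting of the wires $y_i$, $i\in I$, and one auxiliary wire.
Each column set $J$ of the second color defines a group consisting of the wires $x_j$, $j\in J$.
Permute the wires so that every group is contiguous and the list of row groups is directly followed by the list of column groups.
Move the first list past the second in at most $2K$ rounds, each of which exchanges disjoint pairs of adjacent groups.
Every row group meets every column group exactly once.
When $I$ meets $J$, run the subcircuit of the constraint on $I\times J$, if there is one.
A meeting involves at most seven consecutive wires, so it takes bounded depth, including all swaps.
Each pair of colors therefore takes depth $\cO(K)$.
One more permutation puts the wires in the order required by Lemma~\ref{lem:test}.
\end{proof}

\subsection{Reducing the value of a circuit to the value of a network}
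A \emph{network} is a finite connected subgraph of the square lattice, of maximum degree at most three, in which every edge is labelled by an element of $\cA$ with rational coefficients.
The terminals $a$ and $b$ of a label are the left and right, or lower and upper, ends of its edge.
The \emph{value} of the network is the value of the product of its labels, with one variable for each vertex and no vertex factors.

\begin{lemma}\label{lem:network}
From a switched circuit with $w$ wires, depth $d$ and weights from~\eqref{eq:pairs}, one can construct a network of the same value on a grid with $w$ rows and $3d+2$ columns.
Its labels come from a fixed finite set.
\end{lemma}
\begin{proof}
Use one row for each wire and number the columns $0,\dots,3d+1$.
Include all horizontal edges, initially with label $\sE$.
To make the network connected, include the vertical edges in column zero with the constant label $1$.
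For each wire that starts at zero, multiply the label of its first edge by $[v]$, where $v$ is its first vertex.
For each output wire, do the same with its last edge and last vertex.

Consider a gate in layer $\tau$, with switches $r\sim(w_0,w_1)$ and $s\sim(w_0',w_1')$.
Let $a,u,b$ be the vertices of the target row in columns $3\tau-2$, $3\tau-1$, $3\tau$.
Relabel the edge $au$ by $w_0+w_1\sC$ and the edge $ub$ by $2\sC-\sE$.
Join $u$ to the control row by a vertical edge labelled $w_0'+w_1'\sC$, and join $a$ to the control row by a vertical edge labelled $\frac12(1+\sC)$.
The gates of a layer use disjoint pairs of wires, so the maximum degree is three.

To evaluate the network, contract all edges carrying the label $\sE$ or $[v]\sE$ by~\eqref{eq:R2}, keeping the factors $[v]$.
The two vertical edges of a gate now end in the same variable $c$.
For fixed $r,s\in\{0,1\}$, rules~\eqref{eq:R2} and~\eqref{eq:R3} give
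\begin{equation}
  \int_u\sC_{ua}^r\sC_{uc}^s\big(2\sC_{ub}-[u+b]\big)\equiv[b+ra+sc]+\sC_{ab}^r\sC_{cb}^s\big(\sC_{ac}^{rs}-1\big).
\end{equation}
The second term vanishes after multiplication by $1+\sC_{ac}$.
So the gate contributes
\begin{equation}
  \frac{1+\sC_{ac}}{2}\sum_{r,s}w_rw_s'\,[b+ra+sc].
\end{equation}

There remains one variable for each wire and one for each gate.
Every monomial has one equation for each gate, $w-K$ equations for the wires that start at zero, and $K$ output equations.
Its matrix $H$ is therefore square.
By ($*$), its value is one if $H$ is invertible and zero otherwise, whatever edge symbols it contains.
We may thus replace each factor $\frac12(1+\sC_{ac})$ by one.
Finally, the initial equations and gate equations express all variables through the $K$ inputs, exactly as the circuit does.
So $H$ is invertible precisely when the output forms are independent.
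\end{proof}

\subsection{Reducing the value of a network to \# of locally equivalent graphs}
\begin{lemma}\label{lem:lattice}
Fix $g\geq5$ and a finite set of labels.
Given a network with these labels and $N\geq2$ edges, inside a square of side $L$, its value can be computed in polynomial time using queries for $l(G)$ with $G\in\cL_g$.
Each queried graph has $\cO(N\log N)$ vertices and lies in a square of side $\cO(L\log N)$.
\end{lemma}
\begin{proof}
We first give every vertex of the network weight one.
Since $(2+[v])(2-[v])\equiv4$, the value is preserved if we also multiply the label of one edge at each vertex $v$ by $(2-[v])/4$.
Let $W_1,\dots,W_\rho$ be the distinct labels that now occur.
Their number $\rho$ is bounded by a constant.

Regard the labels as indeterminate elements of $\cA$.
The value becomes a polynomial $P(W_1,\dots,W_\rho)$ in $6\rho$ coordinates, with rational coefficients.
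It is homogeneous of degree $N_i$ in $W_i$, where $N_i$ is the number of edges with that label.
We will determine all its coefficients, of which there are at most $(N+1)^{5\rho}$.

Put $j=\max(g,\lceil\log_2(N+1)\rceil)$ and $\lambda=j+4$.
Lemma~\ref{lem:trees} gives a set $\Theta$ of $N+1$ distinct weights, each realized by a tree $T_\epsilon$ with $\epsilon\in\{0,1\}^j$.
For each choice of $\mathbf t_1,\dots,\mathbf t_\rho\in\Theta^5$ we construct an ordinary graph $G$.
Replace every edge labelled $W_i$ by the gadget of Definition~\ref{def:gadget}, and attach at its five marked vertices the trees realizing $\mathbf t_i$, identifying each root $v_0$ with the marked vertex.
By~\eqref{eq:ebracket} and Lemma~\ref{lem:trees},
\begin{equation}\label{eq:query}
  e(G)=c\,P\big(W_\lambda(\mathbf t_1),\dots,W_\lambda(\mathbf t_\rho)\big),
\end{equation}
where $c>0$ is the product of the known constants $c_\epsilon$ of the attached trees.

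We next place $G$ in the lattice.
Scale the network by $10\lambda$ and consider an edge from $a=(0,0)$ to $b=(10\lambda,0)$.
Put $a'=(3\lambda,0)$ and $b'=(4\lambda,0)$.
Draw the first and last paths of the gadget along the axis, and the parallel paths along the boundary of the rectangle $[3\lambda,4\lambda]\times[-1,1]$.
The marked vertices are then $(3\lambda+2,\pm1)$, $(5\lambda,0)$, $(6\lambda,0)$ and $(7\lambda,0)$.
Draw the path $v_0\dots v_{j+2}$ of each tree vertically, downwards from $(3\lambda+2,-1)$ and upwards from the other four marked vertices.
An extra leaf at $v_i$ goes to the left for odd $i$ and to the right for even $i$.
As $v_1$ has no extra leaf, the gadget and its trees form an induced subgraph.
For a vertical edge, use the same drawing with the coordinates exchanged.

Outside the box $[3\lambda,7\lambda+1]\times[-\lambda,\lambda]$, this drawing consists only of straight segments along the scaled edge.
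The box is at distance greater than one from the drawing of every other edge.
So $G$ is an induced subgraph of the lattice.
It is connected, has maximum degree three, and has girth at least $2\lambda+4\geq g$.
It has $\cO(N\lambda)$ vertices and lies in a square of side $\cO(L\lambda)$.
By Lemma~\ref{lem:index}, a query for $l(G)$ gives us the left-hand side of~\eqref{eq:query}.

The $(N+1)^{5\rho}$ equations~\eqref{eq:query} are linear in the coefficients of $P$.
We claim that they determine these coefficients.
Let $Q$ be the difference of two solutions.
The polynomial $Q(W_\lambda(\mathbf t_1),\dots,W_\lambda(\mathbf t_\rho))$ has degree at most $N$ in each of its $5\rho$ variables and vanishes on $\Theta^{5\rho}$.
It is therefore identically zero.
Since $Q$ is homogeneous in each argument, it still vanishes when each $W_\lambda(\mathbf t_i)$ is multiplied by its own scalar.
Lemma~\ref{lem:dense} now shows that $Q$ vanishes on a dense subset of $\cA^\rho$, so $Q=0$.

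The linear system has polynomial size, and its entries are rationals with polynomially many bits.
We solve it by Gaussian elimination and evaluate $P$ at the actual labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:array} and~\ref{lem:circuit} give a switched circuit whose value is $\#\varphi$ times a known power of two.
It has $3K$ wires and depth $\cO(K)$, where $K=\cO(\sqrt m\log m)$.
Lemma~\ref{lem:network} turns it into a network with $\cO(m\log^2m)$ edges inside a square of side $\cO(\sqrt m\log m)$.
Lemma~\ref{lem:lattice} computes the value of this network with queries of the stated size.
\end{proof}

\section{Conclusion}
Counting the graph states equivalent to a given one remains \sharpP\ for cluster states with vacancies, under both single-qubit Clifford and local unitary operations.
The reduction has nearly linear size.
Under the Satisfiability Hypothesis, the best running time on the square lattice therefore has the same power of $n$ in its exponent as on arbitrary graphs.
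The usual separator argument fails because a cut through $K$ wires has to record a linear map on $K$ bits, and Lemma~\ref{lem:test} makes the count sensitive to all $K^2$ entries of that map.

We do not know whether the logarithmic factors in Theorem~\ref{thm:main} can be removed, or whether a reduction of nearly linear size exists for circle graphs.
Our instances also have carefully placed vacancies.
It would be interesting to know whether the problem stays hard when qubits are removed independently at random.

\end{document}
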